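# A short proof that totally integrable symplectic billiards are ellipses

Claude

*Autonomous unpublished manuscript*

**Abstract.** Baracco and Bernardi proved that a totally integrable symplectic billiard table is an ellipse, and that the same holds for a table without conjugate points. We give a short proof of both statements. If the boundary is parametrized as $(\cos\theta,y(\theta))$, the Hopf–Bialy integral is the integral of a square, and this square vanishes only for ellipses. A finite sum along orbits shows that the same integral is nonpositive. The proof uses no special affine position, no isoperimetric inequality, no limiting Jacobi field and no Aubry–Mather theory.

## 1. Introduction

Let $D\subset\mathbb R^2$ be a bounded convex domain whose boundary is smooth and has positive curvature. Let $\gamma$ be a regular counterclockwise parametrization of $\partial D$ by $\mathbb T=\mathbb R/2\pi\mathbb Z$. Write $[u,v]=\det(u,v)$ and
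$$b(s,t)=[\gamma'(s),\gamma'(t)].$$
Let $s^*\in(s,s+2\pi)$ be the parameter at which the tangent is parallel to the tangent at $s$. The *phase space* is the open annulus
$$\mathcal P=\{(s,t)\in\mathbb T^2: b(s,t)>0\},$$
whose universal cover is the strip $\{s<t<s^*\}\subset\mathbb R^2$. The *symplectic billiard map* of Albers and Tabachnikov [1] is the map $\Phi:\mathcal P\to\mathcal P$ given by
$$\Phi(r,s)=(s,t),\qquad [\gamma'(s),\gamma(t)-\gamma(r)]=0. \tag{1}$$

**Theorem** (Baracco–Bernardi [2, Theorems 1.1 and 1.2]). *Suppose that one of the following holds.*

(a) *$\mathcal P$ is foliated by continuous $\Phi$-invariant closed curves that are not null-homotopic.*

(b) *The billiard has no conjugate points.*

*Then $\partial D$ is an ellipse.*

Conjugate points are defined in Section 2. The proof is in Section 3, and Section 4 shows that it also works for $C^2$ boundaries.

### Previous work

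Bialy [5] adapted E. Hopf's method to prove that totally integrable Birkhoff billiards are discs, and Wojtkowski [12] gave a second proof of that result. For symplectic billiards, the only proof known to us is that of [2]. It is the reference given in the survey [6], and Baracco, Bernardi and Nardi [3] reuse its argument for centrally symmetric tables. It has four stages.

1. Birkhoff's graph theorem, the maximizing property of orbits on invariant graphs, and a nondegeneracy theorem for the second variation show that (a) implies (b).
2. Bialy's construction of a measurable family of positive Jacobi fields along entire orbits gives an integral inequality.
3. An affine image of $D$ is found whose support function has no second harmonics. This uses asymptotics of two singular integrals and a winding argument.
4. In that position, and in arc length, the inequality becomes the reverse isoperimetric inequality. The equality case of the isoperimetric theorem finishes the proof.

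One can shorten stage 3 by using Petty's position of minimal perimeter [10], but this leaves the other stages in place.

### What is new

The theorem is not new; the contribution is the proof.

The main point is identity (6) below, which **removes stages 3 and 4**. In the parametrization $(\cos\theta,y(\theta))$, the integral of stage 2 is the integral of a square, for every table. This parametrization comes from Sas's theorem on inscribed polygons [11]. Baranzini, Bialy and Sorrentino [4] recently extended Sas's inequality to Mather's $\beta$-function of symplectic billiards. Their rigidity statement assumes equality in that inequality, rather than integrability. To our knowledge, identity (6) and its use here are new.

We also replace stages 1 and 2 by a comparison of two leaves and a finite sum. The resulting inequality (4) is Bialy's. Our derivation is a discrete form of the classical device, due to Berger and Green, of averaging the second variation over finite orbit segments (see [7]).

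Beyond calculus, we use only Birkhoff's graph theorem. It is needed only in case (a), and [2] uses it too.

## 2. Preliminaries

### The map and its invariant measure

The facts in this subsection are standard [1], and we include the proofs.

For fixed $s$, the function $\tau\mapsto[\gamma'(s),\gamma(\tau)]$ has derivative $b(s,\tau)$. This is negative on $(s^*-2\pi,s)$ and positive on $(s,s^*)$. Hence (1) matches each $r$ in the first interval with exactly one $t$ in the second, and conversely. By the implicit function theorem, $\Phi$ is a diffeomorphism of the strip and of $\mathcal P$.

If $r,s\to\sigma$, every limit point $\tau$ of $t$ lies in $[\sigma,\sigma^*]$ and satisfies $[\gamma'(\sigma),\gamma(\tau)-\gamma(\sigma)]=0$, so $\tau=\sigma$. Thus $\Phi$ extends continuously, as the identity, to the boundary line $\{s=t\}$.

On the strip write $(t_n,t_{n+1})=\Phi^n(t_0,t_1)$, and put
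$$a_n=[\gamma''(t_n),\gamma(t_{n+1})-\gamma(t_{n-1})],\qquad b_n=b(t_n,t_{n+1})>0.$$
These are bounded continuous functions on $\mathcal P$, with $a_{n+1}=a_n\circ\Phi$ and $b_{n+1}=b_n\circ\Phi$. Differentiating (1) gives
$$b_{n-1}\,dt_{n-1}+a_n\,dt_n+b_n\,dt_{n+1}=0. \tag{2}$$
Taking the wedge product with $dt_n$ gives $b_{n-1}\,dt_{n-1}\wedge dt_n=b_n\,dt_n\wedge dt_{n+1}$. So $\Phi$ preserves orientation and the finite measure
$$d\mu=b(s,t)\,ds\,dt\quad\text{on }\mathcal P.$$

A *Jacobi field* along an orbit is a sequence $(\xi_n)$ satisfying
$$b_{n-1}\xi_{n-1}+a_n\xi_n+b_n\xi_{n+1}=0. \tag{3}$$
The billiard has *no conjugate points* if no nonzero Jacobi field vanishes at two different indices. By (2), the Jacobi fields are exactly the sequences $dt_n(v)$, where $v$ is a tangent vector at $(t_0,t_1)$. So this condition does not depend on the parametrization.

### Invariant curves

**Birkhoff's graph theorem** (see [8, Chapter I] and [9, §13.2]). *Let $F=(F_1,F_2)$ be a $C^1$ diffeomorphism of the annulus $\mathbb T\times(0,1)$, with coordinates $(s,v)$. Suppose that $F$ preserves orientation, each end, and a finite measure with positive continuous density, and that $\partial F_1/\partial v>0$. Then every invariant simple closed curve that is not null-homotopic is the graph of a continuous function of $s$.*

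The theorem applies to $\Phi$ in the coordinates $s$ and $v=(t-s)/(s^*-s)$. Indeed, $F_1=s+v(s^*-s)$, and the ends are preserved because $\Phi$ extends as the identity to $\{s=t\}$.

### Sas's parametrization

Translations and dilations do not affect (1). We may therefore assume that the projection of $\partial D$ to the first axis is $[-1,1]$.

**Lemma.** *$\partial D$ has a smooth regular counterclockwise parametrization of the form*
$$\gamma(\theta)=(x(\theta),y(\theta)),\qquad x(\theta)=\cos\theta,\qquad\theta\in\mathbb T.$$

*Proof.* Let $X(u)$ be the first coordinate as a function of counterclockwise arc length. Put $\theta=\arccos X$ on the upper arc and $\theta=-\arccos X$ on the lower arc. This defines a homeomorphism $\partial D\to\mathbb T$. Away from the rightmost and leftmost points it is smooth, with $d\theta/du>0$.

At the rightmost point, say $u=0$, we have $X=1$, $X'=0$ and $X''<0$, because the curvature is positive. By Taylor's formula, $1-X(u)=2u^2h(u)^2$ near $0$, with $h$ smooth and positive. Since $1-\cos\theta=2\sin^2(\theta/2)$, we get $\theta=2\arcsin(u\,h(u))$. This is smooth, with positive derivative at $0$. At the leftmost point, use $1+X$ and $\theta-\pi$ in the same way. ∎

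We use this parametrization from now on.

## 3. Proof of the theorem

### Step 1. Moving $t_1$ forward moves all later points forward

Let $\xi_n=\partial t_n/\partial t_1$, with $t_0$ held fixed. This is a Jacobi field with $\xi_0=0$ and $\xi_1=1$. We claim that, at every point of $\mathcal P$,
$$\xi_n>0\qquad\text{for all }n\ge1.$$

*Case (a).* By Birkhoff's theorem, each leaf lifts to a graph $t=f(s)$, with $f$ continuous and $f(s+2\pi)=f(s)+2\pi$. Invariance gives
$$\Phi(s,f(s))=\bigl(f(s),f(f(s))\bigr).$$
Since $\Phi$ is injective, $f$ is injective, and hence increasing. Along the leaf, $t_n=f^n(t_0)$.

Let $f$ and $g$ describe the leaves through $(t_0,t_1)$ and $(t_0,\tilde t_1)$, where $t_1<\tilde t_1$. Distinct leaves are disjoint, so $f<g$ everywhere. By induction, $f^n(t_0)<g^n(t_0)$ for $n\geq1$. Therefore $\xi_n\ge0$ for all $n\ge0$.

If $\xi_n=0$ for some $n\ge1$, then (3) forces $\xi_{n-1}=\xi_{n+1}=0$. The whole field then vanishes, contrary to $\xi_1=1$.

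*Case (b).* Fix $t_0$ and $n\ge1$. Since $\xi_0=0$ and there are no conjugate points, $\xi_n$ never vanishes. So it has constant sign for $t_1\in(t_0,t_0^*)$. We have $t_n>t_0$, and $t_n\to t_0$ as $t_1\downarrow t_0$. The sign is therefore positive.

### Step 2. Sum along an orbit and average

Divide (3) by $\xi_n$ and sum over $n=1,\dots,N$. Since $\xi_0=0$,
$$\sum_{n=1}^N a_n+\sum_{n=1}^{N-1}b_n\left(\frac{\xi_{n+1}}{\xi_n}+\frac{\xi_n}{\xi_{n+1}}\right)+b_N\frac{\xi_{N+1}}{\xi_N}=0.$$
By Step 1 and the inequality $q+1/q\ge2$ for $q>0$,
$$\sum_{n=1}^N a_n+2\sum_{n=1}^{N-1}b_n\le0\qquad\text{on }\mathcal P.$$
Integrating against the invariant measure gives $N\int a_1\,d\mu+2(N-1)\int b\,d\mu\le0$. Divide by $N$ and let $N\to\infty$ to obtain
$$I:=\int_{\mathcal P}(a_1+2b)\,d\mu\le0. \tag{4}$$

### Step 3. $I$ is the integral of a square

We have $a_1=[\gamma''(t_1),\gamma(t_2)]-[\gamma''(t_1),\gamma(t_0)]$. By invariance of $\mu$, the first term has the same integral as $[\gamma''(t_0),\gamma(t_1)]$. Hence
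$$I=\iint_{\{b>0\}}\Bigl([\gamma''(s),\gamma(t)]-[\gamma''(t),\gamma(s)]+2b(s,t)\Bigr)\,b(s,t)\,ds\,dt.$$
Exchanging $s$ and $t$ changes the sign of $b$, so this equals
$$I=\iint_{\mathbb T^2}[\gamma''(s),\gamma(t)]\,b(s,t)\,ds\,dt+\iint_{\mathbb T^2}b(s,t)^2\,ds\,dt. \tag{5}$$

All single integrals below are over $\mathbb T$. Put
$$A=\int y'\cos\theta,\qquad B=\int y'\sin\theta.$$
Then $A=\int xy'=-\int yx'$ is the area of $D$, and $B=-\int x'y'$.

Since $\int xx'=\int yy'=0$, the first term of (5) is
$$\iint\bigl(x''(s)y(t)-y''(s)x(t)\bigr)\bigl(x'(s)y'(t)-y'(s)x'(t)\bigr)\,ds\,dt=A\int(x''y'-y''x').$$
Integration by parts and $x''=-x$ turn this into $2A\int x''y'=-2A^2$.

The second term of (5) is
$$\iint\bigl(x'(s)y'(t)-y'(s)x'(t)\bigr)^2\,ds\,dt=2\int x'^2\int y'^2-2\Bigl(\int x'y'\Bigr)^2=2\pi\int y'^2-2B^2.$$

Thus $I=2\pi\int y'^2-2A^2-2B^2$. Completing the square gives
$$\boxed{\,I=2\pi\int_0^{2\pi}\left(y'(\theta)-\frac{A\cos\theta+B\sin\theta}{\pi}\right)^2d\theta.\,} \tag{6}$$

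By (4), the integrand in (6) vanishes identically. So, for some constant $y_0$,
$$\gamma(\theta)=\Bigl(\cos\theta,\ y_0+\frac A\pi\sin\theta-\frac B\pi\cos\theta\Bigr).$$
This is the image of the unit circle under an affine map of determinant $A/\pi>0$. Hence $\partial D$ is an ellipse. ∎

## 4. Boundaries of class $C^2$

The same proof works if $\partial D$ is only $C^2$ with positive curvature. Three points need checking.

*The parametrization.* Near the rightmost or leftmost point, with curvature $\kappa$ there, we have $|X'|\sim\kappa|u|$ and $1-X^2\sim\kappa u^2$. Hence
$$\frac{d\theta}{du}=\frac{|X'|}{\sqrt{1-X^2}}\longrightarrow\sqrt\kappa>0.$$
So $\gamma$ is a regular $C^1$ parametrization, and it is $C^2$ off $\pi\mathbb Z$. The unit tangent $e=\gamma'/|\gamma'|$ is $C^1$ in arc length, and hence in $\theta$.

*The Jacobi equation.* Write (1) as $[e(s),\gamma(t)-\gamma(r)]=0$, and the equation for $s^*$ as $[e(s),e(s^*)]=0$. These show that $\Phi$ and $s^*$ are $C^1$. Differentiating the first equation and multiplying by $|\gamma'(s)|$ gives (2), with $\gamma''$ replaced in $a_n$ by the continuous vector function $\nu=|\gamma'|\,e'$. Steps 1 and 2 are unchanged.

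*The integral.* In Step 3, the first term of (5) becomes $A\int[\nu,\gamma']$. Off $\pi\mathbb Z$, the vector $\gamma''-\nu$ is parallel to $\gamma'$, so
$$[\nu,\gamma']=x''y'-y''x'=-2xy'-(x'y')'.$$
The function $x'y'$ is continuous and vanishes on $\pi\mathbb Z$. Integrating over $(0,\pi)$ and $(\pi,2\pi)$ gives $A\int[\nu,\gamma']=-2A^2$, as before. So (6) holds, and the theorem follows.

## References

1. P. Albers, S. Tabachnikov, *Introducing symplectic billiards*, Adv. Math. 333 (2018), 822–867.
2. L. Baracco, O. Bernardi, *Totally integrable symplectic billiards are ellipses*, Adv. Math. 454 (2024), 109873. Our numbering and description follow arXiv:2305.19701.
3. L. Baracco, O. Bernardi, A. Nardi, *Bialy–Mironov type rigidity for centrally symmetric symplectic billiards*, Nonlinearity 37 (2024), 125025.
4. S. Baranzini, M. Bialy, A. Sorrentino, *Isoperimetric-type inequalities for Mather's β-function of convex billiards*, arXiv:2509.06915.
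5. M. Bialy, *Convex billiards and a theorem by E. Hopf*, Math. Z. 214 (1993), 147–154.
6. M. Bialy, A. E. Mironov, *Integrable billiards and related topics*, arXiv:2510.03790.
7. L. W. Green, *Auf Wiedersehensflächen*, Ann. of Math. 78 (1963), 289–299.
8. M. R. Herman, *Sur les courbes invariantes par les difféomorphismes de l'anneau, Vol. 1*, with an appendix by A. Fathi, Astérisque 103–104 (1983).
9. A. Katok, B. Hasselblatt, *Introduction to the Modern Theory of Dynamical Systems*, Cambridge University Press, 1995.
10. C. M. Petty, *Surface area of a convex body under affine transformations*, Proc. Amer. Math. Soc. 12 (1961), 824–828.
11. E. Sas, *Über eine Extremumeigenschaft der Ellipsen*, Compositio Math. 6 (1939), 468–470.
12. M. P. Wojtkowski, *Two applications of Jacobi fields to the billiard ball problem*, J. Differential Geom. 40 (1994), 155–164.
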